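\documentclass[11pt,a4paper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem}
\setenumerate{label={\normalfont(\alph*)},topsep=4pt,itemsep=0pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\mathbf 1}\newcommand{\dd}{\,\mathrm d}
\newcommand{\vt}{\vartheta}\newcommand{\eps}{\varepsilon}
\newcommand{\sph}{\mathrm{sph}}\newcommand{\rad}{\mathrm{rad}}
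\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Spherical collapse and symmetry breaking in the large deviations of the cosmic density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the large deviations of the mean density in a ball, for cold matter that evolves under its own gravity from a Gaussian field. In cosmology the rate function is computed from the spherical collapse model, on the assumption that the most likely initial fluctuation is as symmetric as the ball.

We prove that this assumption is false in general for the exact Euler--Poisson dynamics, already before shell crossing. It fails at every density above a universal threshold if the spectrum is close enough to scale invariance, for instance for power laws $k^n$ with $n$ near $-3$. For a monochromatic spectrum it fails at arbitrarily small density contrast.

We also prove that it holds near the mean density for a fixed cell and a fixed rapidly decaying spectrum and, among flows without shell crossing, for underdensities generated by white noise.
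\end{abstract}

\section{Introduction}

The large deviation approach to the cosmic density field, developed by Bernardeau \cite{Be94}, Valageas \cite{Va02a} and Bernardeau and Reimberg \cite{BR16}, predicts the probability that a ball of radius $R$ holds $\rho$ times its expected mass. The initial density contrast $\delta$ is Gaussian and the dynamics is deterministic. For small variance the exponential rate of this probability is therefore the cost of the cheapest initial field,
\begin{equation}\label{eq:I}
I(\rho)=\inf\big\{\tfrac12\|\delta\|_{\cH}^2:\ \rho_R(\delta)=\rho\big\}.
\end{equation}
Here $\cH$ is the Cameron--Martin space and $\rho_R(\delta)$ is the final density in the ball. The map $\rho_R$ is nonlinear and nonlocal, but it is explicit on radial fields. Minimizing over these gives
\begin{equation}\label{eq:Isph}
I_\sph(\rho)=\frac{\tau(\rho)^2}{2\sigma^2(\rho^{1/3}R)},
\end{equation}
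where $\tau(\rho)$ is the initial contrast of a sphere that reaches density $\rho$, and $\sigma^2(r)$ is the variance of the mean of $\delta$ over a ball of radius $r$. The theory rests on the following assertion.
\begin{quote}
\emph{Spherical collapse conjecture.} The most likely fluctuation is radial, so that $I(\rho)=I_\sph(\rho)$, at least as long as the best radial fluctuation evolves without shell crossing.
\end{quote}
The absence of deeper non-spherical minima is an explicit assumption in \cite{Va02b}. It is inferred from the symmetry of the constraint in \cite[Appendix A]{U16}, and \eqref{eq:Isph} is the starting point of current applications such as \cite{DF26}.

In this paper we disprove the conjecture in the Einstein--de Sitter universe, with no approximation of the dynamics. The main counterexample uses the standard scale-free spectra, and neither the radial fluctuation nor the cheaper one undergoes shell crossing. We also identify regimes in which the conjecture is true.

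The mechanism is the following. Add to a radial peak a tidal shear of relative size $\eps$. This multiplies the cost by $1+\frac{15}2\eps^2$. It also raises the density at order $\eps^2$, so that a lower peak suffices. If the spectrum is nearly scale invariant, the peak is spread over many scales, and we show that the growth of the shear is then governed by a closed system of ordinary differential equations. This system preserves positivity. A comparison argument shows that the shear grows at least like the inverse square root of the time left until collapse, which is enough for the gain to exceed the cost.

\smallskip
\textbf{Comparison with earlier work.}
The radial fluctuation is a critical point of \eqref{eq:I}, and Valageas \cite[Section 3.4]{Va02a} gave a formal argument for its minimality at small contrast. Ivanov, Kaurov and Sibiryakov \cite{IKS19} computed numerically the determinant of the aspherical fluctuations around it, for the $\Lambda$CDM spectrum and $0.1\le\rho\le10$, and found agreement with simulations. Other window functions are treated in \cite{CKS26}. We know of no earlier proof or counterexample for the exact dynamics.

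Several ingredients are classical. The instability of a collapsing homogeneous sphere is due to Lin, Mestel and Shu \cite{LMS65}, and the Gaussian cost of shear to Doroshkevich \cite{Do70}. That shear can only increase the density is the collapse theorem of Bertschinger and Jain \cite{BJ94}. Eisenstein and Loeb \cite{EL95} modelled the tide around a peak by nested shells. Short-time solutions of the Lagrangian equations were constructed by Zheligovsky and Frisch \cite{ZF14}. We need stability bounds that are uniform over many scales, and for these we borrow from Danchin and Mucha \cite{DM12} the use of Lagrangian coordinates in a critical Besov space.

\smallskip
\textbf{Overview.}
Section \ref{s:main} contains the model and the results. In Section \ref{s:flow} we study the Lagrangian flow. The equations for the shear are analysed in Section \ref{s:shear} and derived in Section \ref{s:lin}. The counterexamples are proved in Section \ref{s:neg} and the positive results in Section \ref{s:pos}. In the appendix we check our hypothesis for the main examples.

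\section{Preliminaries and main results}\label{s:main}

\subsection{Gaussian initial fields}

Let $j_\ell$ denote the spherical Bessel functions. An isotropic stationary Gaussian field on $\R^3$ has covariance $\int j_0(k|q-\tilde q|)\,\mu(\mathrm dk)$, where $\mu$ is a measure on $(0,\infty)$. We assume $\int(1+k)^{-4}\dd\mu<\infty$. If the field has a power spectrum $P$, then
\[
\mu(\mathrm dk)=\cP(k)\,\frac{\mathrm dk}k,\qquad \cP(k)=\frac{k^3P(k)}{2\pi^2}.
\]
The Cameron--Martin space $\cH$ consists of the real distributions
\begin{equation}\label{eq:H}
\delta(q)=\iint e^{ik\omega\cdot q}g(k,\omega)\dd\omega\,\mu(\mathrm dk),\qquad
\|\delta\|_\cH^2=\iint|g|^2\dd\omega\dd\mu<\infty,
\end{equation}
where $\mathrm d\omega$ is the uniform probability measure on the unit sphere. Put $W(z)=3j_1(z)/z$. The mean of $\delta$ over the centred ball $B_r$ is $\iint W(kr)g\dd\omega\dd\mu$, and $\sigma^2(r)=\int W(kr)^2\dd\mu$.

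\begin{definition}
If $\cP$ has locally bounded variation and $\cP(0+)=0$, the \emph{effective slope} of the spectrum at scale $R$ is
\[
\beta=\frac1{\sigma^2(R)}\int_0^\infty\frac{|\mathrm d\cP(k)|}{1+kR}.
\]
\end{definition}

For $P(k)=k^n$ we have $\beta=O(n+3)$ as $n\downarrow-3$, for every $R$. For a spectrum of cold dark matter type, with $\cP$ increasing and $\cP(k)\asymp\log^2k$ at infinity, $\beta\to0$ as $R\to0$. See Appendix \ref{s:app}.

\subsection{The gravitational dynamics}

We use the scale factor $t\in(0,1]$ as time and write $\vt=t\partial_t$. The comoving position $Y(t,q)$ of the particle with label $q$ satisfies the pressureless Euler--Poisson system \cite{Pe80}
\begin{equation}\label{eq:EP}
\vt^2Y+\tfrac12\vt Y=-\tfrac32(\nabla\varphi)\circ Y,\qquad(\Delta\varphi)\circ Y=J^{-1}-1.
\end{equation}
Throughout, $A=DY=\one+U$ and $J=\det A$. We work in the freely falling frame of the particle $0$, so $Y(t,0)=0$ and $\nabla\varphi(t,0)=0$. The initial condition is the growing mode $U=-t\cR\delta+O(t^2)$, where $\cR=D^2\Delta^{-1}$.

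Let $\cB=\dot B^{1/2}_{6,1}(\R^3)$ be the space of continuous functions $h$ that vanish at infinity and satisfy
\[
\|h\|:=\int_{\R^3}\|h(\cdot+y)-h\|_{L^6}\,|y|^{-7/2}\dd y<\infty.
\]
We use the following standard facts; see \cite[Chapter 2]{BCD11}.
\begin{enumerate}[label=(B\arabic*)]
\item $\cB$ is a Banach algebra, continuously embedded in $L^\infty$, in which $C_c^\infty$ is dense. The norm is invariant under translations, rotations and dilations, and $\|h\|^2\le C\|h\|_{L^6}\|\nabla h\|_{L^6}$.
\item If $\Psi$ is smooth near a compact set containing the range of $h$, and $\Psi(0)=0$, then composition with $\Psi$ is a smooth map near $h$. Its bounds depend only on $\Psi$, the compact set and $\|h\|$.
\item $\cR$ is bounded on $\cB$.
\item Composition with a bi-Lipschitz map of $\R^3$ is bounded on $\cB$, in terms of the bi-Lipschitz constant.
\end{enumerate}
Here (B2) follows from the form of the norm and Taylor's formula, and (B4) from real interpolation between $L^6$ and $\dot W^{1,6}$.

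Let $\cG\subset\cB^{3\times3}$ be the closed subspace of Jacobian matrices, and let $\cO=\{U\in\cG:\inf J>0\}$. For $U\in\cO$ the map $Y$ is a bi-Lipschitz diffeomorphism, by Hadamard's theorem. Differentiating \eqref{eq:EP} in $q$ gives the equivalent equation
\begin{equation}\label{eq:U}
\vt^2U+\tfrac12\vt U=\tfrac32\cN(U),\qquad
\cN(U)=-\Big(\big[\cR\big((J^{-1}-1)\circ Y^{-1}\big)\big]\circ Y\Big)A.
\end{equation}
Let $\cX$ be the space of $V\in C^2((0,1];\cG)$ with finite norm $\sup_tt^{-2}(\|V\|+\|\vt V\|+\|\vt^2V\|)$.

\begin{definition}
A field $\delta\in\cB$ is \emph{single-stream}, written $\delta\in\cS$, if \eqref{eq:U} has a solution $U:(0,1]\to\cO$ with $U+t\cR\delta\in\cX$. This solution is unique (Proposition \ref{p:wp}), and we set
\[
\rho_R(\delta)=\frac{|\{q:|Y(1,q)|<R\}|}{|B_R|}.
\]
We define $I(\rho)$ by \eqref{eq:I}, with the infimum taken over $\cH\cap\cS$.
\end{definition}

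Since $\cH$ and $\cS$ are translation invariant, $I$ does not change if the ball may have any centre. Continuing the dynamics past shell crossing can only lower the infimum, so our counterexamples apply to every such continuation.

\subsection{Spherical collapse}

On functions of one variable $x$ we write $\vt=x\,\mathrm d/\mathrm dx$. A homogeneous sphere with initial contrast $\lambda$ has density $e^{f(\lambda t)}$, where
\begin{equation}\label{eq:f}
\vt^2f+\tfrac12\vt f=\tfrac32(e^f-1)+\tfrac13(\vt f)^2,\qquad f(x)=x+\tfrac{13}{42}x^2+\cdots.
\end{equation}
The function $f$ is an analytic increasing bijection from $(-\infty,\delta_c)$ onto $\R$, with $\delta_c=\frac3{20}(12\pi)^{2/3}$. For $x>0$ it is given by
\begin{equation}\label{eq:cycloid}
e^f=\frac92\,\frac{(\theta-\sin\theta)^2}{(1-\cos\theta)^3},\qquad x=\frac3{20}\big(6(\theta-\sin\theta)\big)^{2/3},\qquad 0<\theta<2\pi,
\end{equation}
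and for $x<0$ by the hyperbolic analogue \cite{Pe80}. We write
\[
v=\vt f,\qquad a=e^{-f/3},\qquad\tau=f^{-1}(\log\rho),\qquad r=\rho^{1/3}R.
\]
A radial $\delta\in\cS$ has $\rho_R(\delta)=\rho$ exactly when its mean over $B_r$ is $\tau$ (Lemma \ref{l:rad}). By the Cauchy--Schwarz inequality its cost is then at least $I_\sph(\rho)$. Equality holds only for the field $\delta_\sph$ given by $g=\tau W(kr)/\sigma^2(r)$. The conjecture thus states that $\delta_\sph\in\cS$ implies $I(\rho)=I_\sph(\rho)$.

\subsection{Failure of the conjecture}

\begin{theorem}[High densities]\label{t:high}
There is a constant $\rho_*\in(1,\infty)$ with the following property. For every $\rho>\rho_*$ there are $\beta_0,\kappa>0$ such that, for every spectrum and radius with $\beta\le\beta_0$,
\[
\delta_\sph\in\cS\qquad\text{and}\qquad I(\rho)\le(1-\kappa)\,I_\sph(\rho).
\]
In particular this holds for $P(k)=k^n$ and all $R$ if $n>-3$ is close enough to $-3$, and for a spectrum of cold dark matter type if $R$ is small enough.
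\end{theorem}

The constant $\rho_*$ is defined in \eqref{eq:star}. For narrow spectra there is no threshold at all.

\begin{theorem}[Small contrasts]\label{t:small}
Let $\mu$ be the unit mass at $k=1$, and let $R_0$ be the first positive zero of $W$. For $\rho\ne1$ close enough to $1$ and $R=R_0+|\rho-1|^{3/4}$,
\[
\delta_\sph\in\cS\qquad\text{and}\qquad I(\rho)\le C|\rho-1|^{1/2}\,I_\sph(\rho).
\]
\end{theorem}

These inequalities have a direct meaning for probabilities. A stationary field does not belong to $\cB$, so we cut it off. Fix a smooth radial $\chi:\R^3\to[0,1]$, supported in $B_1$ and equal to $1$ near $0$. Let $\delta^\Lambda$ be $\chi(q/\Lambda)$ times the Gaussian field whose spectral measure is $\mu$ restricted to $(0,\Lambda]$.

\begin{proposition}\label{p:prob}
Let $c>I(\rho)$ and $h>0$. For all large $\Lambda$,
\[
\liminf_{\eps\downarrow0}\ \eps^2\log\mathbb P\big(\eps\delta^\Lambda\in\cS,\ |\rho_R(\eps\delta^\Lambda)-\rho|<h\big)\ge-c.
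\]
\end{proposition}

In the setting of either theorem, \eqref{eq:Isph} therefore underestimates the probability by an exponentially large factor.

\subsection{Validity of the conjecture}

\begin{theorem}[Near the mean]\label{t:mean}
Fix $\mu$ and $R$ with $\int(1+k^2)\dd\mu<\infty$ and $\sigma(R)>0$. For $\rho$ close enough to $1$, every $\delta\in\cH$ of cost at most $I_\sph(\rho)$ is single-stream, and $\delta_\sph$ is the unique minimizer in \eqref{eq:I}.
\end{theorem}

Let $\rho_v=e^{f(x_v)}$, where $x_v$ is the largest negative solution of $v(x)=-1$. This is the classical density, about $0.2$, at which shells cross at the edge of a homogeneous void.

\begin{theorem}[Voids]\label{t:void}
Let $0<\rho<1$.
\begin{enumerate}
\item For white noise, $P\equiv1$, we have $I(\rho)\ge I_\sph(\rho)$, with equality if $\rho>\rho_v$.
\item There are $\beta_0,C>0$, depending only on $\rho$, such that $\beta\le\beta_0$ implies
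$(1-C\sqrt\beta)\,I_\sph(\rho)\le I(\rho)\le I_\sph(\rho)$.
\end{enumerate}
\end{theorem}

\subsection{Remarks on the results}

\begin{remark}
As $\beta\to0$, formula \eqref{eq:Isph} becomes exact at every $\rho<1$ and remains wrong at every $\rho>\rho_*$. Theorem \ref{t:mean} is a rigorous version of the argument in \cite{Va02a}, and Theorem \ref{t:small} shows that its range is not uniform in the radius. The lower bounds in Theorem \ref{t:void} concern single-stream competitors only.
\end{remark}

\begin{remark}
Extrapolating the first Taylor coefficients in Section \ref{s:shear} suggests that $\rho_*$ is of order $10^3$. We neither prove nor use this estimate, and we do not claim that the symmetry is unbroken below $\rho_*$. Our results do not decide the regime tested in \cite{IKS19}, with cells of about $10$ Mpc and $0.1\le\rho\le10$.
\end{remark}

\section{A study of the Lagrangian flow}\label{s:flow}

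\subsection{Stability}

For $U\in\cO$ and $V\in\cG$ put
\[
T_UV=\big(\tr(VA^{-1}),\ VA^{-1}-(VA^{-1})^T\big).
\]
If $V=D(\xi\circ Y)$, these are the divergence and the curl of $\xi$, composed with $Y$. A Jacobian in $\cG$ is recovered from its trace $h$ and from $\Omega_{il}=\partial_l\xi_i-\partial_i\xi_l$ by
\[
\partial_j\xi_i=\mathcal Q(h,\Omega)_{ij}:=\cR_{ij}h+\sum_l\cR_{jl}\Omega_{il},
\]
and $\mathcal Q$ takes its values in $\cG$ for arbitrary $(h,\Omega)$. Hence
\[
K_U(h,\Omega)=\big(\mathcal Q(h\circ Y^{-1},\Omega\circ Y^{-1})\circ Y\big)A
\]
maps into $\cG$ and satisfies $K_UT_U=\mathrm{id}$. Note also that $T_U\cN(U)=(1-J^{-1},0)$.

\begin{lemma}\label{l:N}
The map $\cN:\cO\to\cG$ is smooth, and $D\cN(0)$ is the projection $\Pi U=\cR\tr U$. If $\|U_0\|+\sup J_0^{-1}\le M$, then $\|K_{U_0}\|\le C(M)$, and each derivative of $\cN$ is bounded in terms of $M$ on a ball of radius $c(M)$ around $U_0$.
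\end{lemma}

\begin{proof}
The bound on $K_{U_0}$ follows from (B1), (B3) and (B4). By (B2), $T_U$ and $J^{-1}-1$ are smooth in $U$, with uniform bounds near $U_0$. So $K_{U_0}T_U$ is close to the identity for $\|U-U_0\|\le c(M)$, and
$\cN(U)=(K_{U_0}T_U)^{-1}K_{U_0}(1-J^{-1},0)$.
All claims follow from this formula.
\end{proof}

\begin{lemma}\label{l:lin}
Let $\Pi$ be a bounded projection of a Banach space. Let the operators $D_0(t),D_1(t)$ and the vector $h(t)$ be continuous on $(0,1]$, with $\|D_i(t)\|\le Mt$ and $\|h(t)\|\le bt^2$. Then
\[
\vt^2V+\tfrac12\vt V-\tfrac32\Pi V=D_0V+D_1\vt V+h
\]
has exactly one solution with $\|V\|+\|\vt V\|=O(t^2)$. It satisfies $\|V\|+\|\vt V\|+\|\vt^2V\|\le Cbt^2$, where $C$ depends only on $M$ and $\|\Pi\|$.
\end{lemma}

\begin{proof}
The kernel of the left-hand side consists of combinations of $t$, $t^{-3/2}$, $1$ and $t^{-1/2}$. None of its nonzero elements is $O(t^2)$. The problem is therefore equivalent to
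\[
V(t)=\int_0^t\Gamma(t/z)\,(D_0V+D_1\vt V+h)(z)\,\frac{\mathrm dz}z,
\]
where $\Gamma(z)=\frac25(z-z^{-3/2})\Pi+2(1-z^{-1/2})(1-\Pi)$. For $y=(\|V\|+\|\vt V\|)/t$ this gives $y(t)\le C\int_0^t(My+b)\dd z$. Picard iteration and Gronwall's inequality finish the proof.
\end{proof}

For a curve $U$ in $\cO$ define
\[
L=(\vt A)A^{-1},\qquad F=\vt L+L^2+\tfrac12L=(\vt^2A+\tfrac12\vt A)A^{-1},
\]
and the residual
\begin{equation}\label{eq:E}
\cE(U)=T_U\big(\vt^2U+\tfrac12\vt U-\tfrac32\cN(U)\big)=\big(\tr F+\tfrac32(J^{-1}-1),\ F-F^T\big).
\end{equation}
The last expression is local in $q$. This is what will allow us to construct approximate solutions.

\begin{proposition}\label{p:wp}
Solutions are unique, $\cS$ is an open neighbourhood of $0$ in $\cB$, and $\rho_R$ is continuous on $\cS$. Suppose that $\delta\in\cS$ and $\|\delta\|+\|U+t\cR\delta\|_\cX+\sup_{t,q}J^{-1}\le M$.
\begin{enumerate}
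\item The ball of radius $c(M)$ around $\delta$ lies in $\cS$. On this ball the map $\delta\mapsto U+t\cR\delta\in\cX$ is $C^2$, with derivatives bounded by $C(M)$.
\item Let $U_1$ be the derivative of $U$ in the direction $\eta\in\cB$. If $\hat U_1+t\cR\eta\in\cX$ and $\|(D\cE(U)\hat U_1)(t)\|\le bt^2$, then $\|\hat U_1-U_1\|_\cX\le C(M)b$.
\end{enumerate}
\end{proposition}

\begin{proof}
With $U=V-t\cR\delta$, equation \eqref{eq:U} reads
\[
\Phi(\delta,V):=\vt^2V+\tfrac12\vt V-\tfrac32\Pi V-\tfrac32\big(\cN(U)-\Pi U\big)=0.
\]
Two solutions agree for small $t$, by Lemma \ref{l:lin} applied to their difference. They then agree for all $t$, since $\cN$ is locally Lipschitz.

We have $\|U\|\le C(M)t$, and $\cN-\Pi$ vanishes to second order at $0$. By Lemma \ref{l:N}, $\Phi$ is thus a smooth map from a ball of radius $c(M)$ in $\cB\times\cX$ into the continuous curves with norm $\sup_tt^{-2}\|\cdot\|$, and its derivatives are bounded in terms of $M$. By Lemma \ref{l:lin}, $\partial_V\Phi$ has an inverse of norm at most $C(M)$. The implicit function theorem gives (a). Continuity of $\rho_R$ follows by dominated convergence, because $\{q:|Y(1,q)|=R\}$ is a null set.

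For (b), differentiate \eqref{eq:E} at the exact solution $U$ and apply $K_U$:
\[
\vt^2\hat U_1+\tfrac12\vt\hat U_1-\tfrac32D\cN(U)\hat U_1=K_U\,D\cE(U)\hat U_1.
\]
The left-hand side vanishes when $\hat U_1$ is replaced by $U_1$. Now apply Lemma \ref{l:lin} to the difference.
\end{proof}

\subsection{The density along a trajectory}

Let $\delta\in\cS$. Since $F$ is symmetric, the matrix $\Omega=A^T\vt A-(\vt A)^TA$ satisfies $\vt\Omega=-\Omega/2$. It is $O(t)$, so it vanishes, and $L$ is symmetric. Let $m=-\log J$, let $\Sigma$ be the traceless part of $L$, and put $|\Sigma|^2=\tr\Sigma^2$. Then $\tr L=-\vt m$, and the first component of $\cE(U)=0$ is the Raychaudhuri equation
\begin{equation}\label{eq:ray}
\vt^2m+\tfrac12\vt m=\tfrac32(e^m-1)+\tfrac13(\vt m)^2+|\Sigma|^2.
\end{equation}
Both $m$ and $\vt m$ equal $t\delta(q)+O(t^2)$.

\subsection{Radial solutions}

We write $\varrho=|q|$ and $\nu=q/|q|$. \emph{From now on a prime denotes $\varrho\,\partial_\varrho$}, and $h^{(j)}$ is the $j$-th such derivative. A subscript $x$ denotes $\mathrm d/\mathrm dx$. For radial $\delta\in\cB$ let $\bar\delta(q)=3\int_0^1\delta(zq)z^2\dd z$ be its mean over $B_\varrho$.

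\begin{lemma}\label{l:rad}
Let $\delta\in\cB$ be radial and put $x=t\bar\delta$. Then $\delta\in\cS$ if and only if $\sup\bar\delta<\delta_c$ and $\sup_{t,q}f_x(x)x'<3$. In that case
\begin{equation}\label{eq:rad}
Y=a(x)q,\qquad A=a(x)\big(\one-\tfrac13f_x(x)x'\,\nu\otimes\nu\big).
\end{equation}
The constant $M$ of Proposition \ref{p:wp} is controlled by $\|\delta\|$ and the margins in the two inequalities. Moreover, $\rho_R(\delta)=\rho$ if and only if $\bar\delta(r)=\tau$.
\end{lemma}

\begin{proof}
Dilation invariance gives $\|\bar\delta\|\le\|\delta\|$. By Newton's theorem $3\cR\delta=D(\bar\delta q)=\bar\delta\one+\bar\delta'\nu\otimes\nu$, so $\|\bar\delta'\nu\otimes\nu\|\le C\|\delta\|$. Under the two conditions, (B2) now shows that \eqref{eq:rad} is a curve in $\cO$ with $U+t\cR\delta\in\cX$, and gives the bound on $M$. By Newton's theorem again, $(\nabla\varphi)\circ Y=\frac13(a^{-3}-1)Y$. So \eqref{eq:EP} becomes $\vt^2a+\frac12\vt a=-\frac12(a^{-2}-a)$, which is \eqref{eq:f}.

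Conversely, if $\delta\in\cS$, then \eqref{eq:rad} holds by uniqueness for as long as the two conditions do. They cannot be lost, since $A$ and $A^{-1}$ stay bounded. Finally, $\rho_R(\delta)=\rho$ means that $a(\bar\delta(r))r=R$.
\end{proof}

\section{Growth of shear near collapse}\label{s:shear}

The linearization of \eqref{eq:f} is the operator
\[
\cL=\vt^2+\big(\tfrac12-\tfrac23v\big)\vt-\tfrac32e^f=(\vt-1)\big(\vt+\tfrac32\big)-\tfrac23v\vt-\tfrac32(e^f-1).
\]
Applying $\vt$ to \eqref{eq:f} gives $\cL v=0$. We define power series $s=x+\cdots$, $\zeta=x+\cdots$ and $G=\frac27x^2+\cdots$ by
\begin{equation}\label{eq:sys}
\cL\zeta=\tfrac4{15}(\vt v)(\vt s),\qquad\vt^2s=\vt\zeta+\tfrac25s\,\vt v,\qquad\cL G=(\vt s)^2.
\end{equation}
We will see that $s$ is the anisotropic strain at the centre of a slowly varying peak, and that $G$ is the resulting gain in log-density.

\begin{lemma}\label{l:shear}
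The series $f,s,\zeta,G$ have nonnegative coefficients and converge for $|x|<\delta_c$. The ratio $G/v$ increases strictly from $0$ to $\infty$ on $(0,\delta_c)$.
\end{lemma}

\begin{proof}
The operator $(\vt-1)(\vt+\frac32)$ multiplies $x^j$ by a positive number for $j\ge2$. So \eqref{eq:f} and \eqref{eq:sys} determine the coefficients recursively, and these are nonnegative by induction. By Pringsheim's theorem, the series of $f$ has radius of convergence $\delta_c$. The equations for $(\zeta,s)$, and then the one for $G$, are linear with a singularity of the first kind at $0$. Formal power series solutions of such equations converge on every disc around $0$ on which the coefficients are analytic \cite[Chapter 4, Theorem 3.1]{CL55}.

Put $\varpi=x^{1/2}e^{-2f/3}$. Since $\cL v=0$, the equation for $G$ reads
\begin{equation}\label{eq:wr}
\vt\big(\varpi v^2\,\vt(G/v)\big)=\varpi v\,(\vt s)^2.
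\end{equation}
Both $G/v$ and $\varpi v^2\vt(G/v)$ vanish at $0$. Hence $G/v$ is strictly increasing.

Let $y=\log(\delta_c/x)$, so that $\vt=-\partial_y$. By \eqref{eq:cycloid}, $f+2\log y$ is an analytic function of $y^{1/3}$ near $y=0$. Thus, as $y\downarrow0$,
\[
yv\to2,\qquad y^2\vt v\to2,\qquad\varpi\asymp y^{4/3}.
\]
Because $\vt\zeta\ge0$ and $\frac45>\frac34$, the second equation of \eqref{eq:sys} gives
\[
s_{yy}\ge\tfrac34y^{-2}s\qquad\text{on some interval }(0,y_0].
\]
So $y^3(y^{-3/2}s)_y=y^{3/2}s_y-\frac32y^{1/2}s$ is nondecreasing in $y$ there. It is negative at $y_0$, since $s>0$ and $s_y<0$. Hence $(y^{-3/2}s)_y\le-cy^{-3}$, which gives $s\ge cy^{-1/2}$ for small $y$. Then $s_{yy}\ge cy^{-5/2}$, and so $\vt s\ge cy^{-3/2}$.

The right-hand side of \eqref{eq:wr} is therefore at least $cy^{-8/3}$. Integrating, and dividing by $\varpi v^2\asymp y^{-2/3}$, we obtain $\vt(G/v)\ge c/y$. This is not integrable at $y=0$.
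\end{proof}

We can now define the threshold of Theorem \ref{t:high}:
\begin{equation}\label{eq:star}
\rho_*=e^{f(x_*)},\qquad\text{where }x_*\in(0,\delta_c)\text{ solves }G(x_*)=\tfrac{15}4v(x_*).
\end{equation}

\section{Linearization around slowly varying peaks}\label{s:lin}

In this section $\rho$ is fixed and $\beta$ is small. Constants may depend on $\rho$, but not on $\mu$ or $R$. We rescale lengths so that $r=1$, and hence $R=a(\tau)$. We write $\|\cdot\|_1$ for the norm of $L^1((0,\infty),\mathrm dz/z)$.

\subsection{The trial fields}

Since $\cP(k)\le\int_0^k|\mathrm d\cP|$, both $\sup_k\cP(k)/(1+k)$ and $\int\cP(k)(1+k)^{-2}\dd k$ are at most $C\beta\sigma^2(R)$. As $|W(Rk)^2-W(k)^2|\le Ck(1+k)^{-2}$, it follows that $\sigma^2(1)=(1+O(\beta))\sigma^2(R)$. Multiplying $\mu$ by a constant changes neither $\beta$ nor $I/I_\sph$, so we assume $\sigma(1)=1$. Then $I_\sph(\rho)=\tau^2/2$, and
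\begin{equation}\label{eq:beta}
\cP(k)\le C\beta(1+k),\qquad\int\frac{k}{(1+k)^2}\,\mu(\mathrm dk)\le C\beta.
\end{equation}
Put $p=W\cP$. The function $W$ and its derivative are $O((1+k)^{-2})$, and $|W-W^2|\le Ck(1+k)^{-2}$. Therefore
\begin{equation}\label{eq:p}
\int p\,\frac{\mathrm dk}k=1+O(\beta),\qquad\|p\|_1=1+O(\beta),\qquad\|p\|_\infty\le\int|\mathrm dp|\le C\beta.
\end{equation}

Fix a symmetric traceless matrix $S$ with $|S|=1$, and put $\Upsilon=\frac12\nu\cdot S\nu$. Let $\delta_0$ and $\delta_1$ be given by \eqref{eq:H} with $g=W(k)$ and $g=\frac{15}2W(k)\,\omega\cdot S\omega$. Explicitly,
\begin{equation}\label{eq:trial}
\delta_0=\int j_0(k\varrho)\,p\,\frac{\mathrm dk}k,\qquad\delta_1=-15\Upsilon\int j_2(k\varrho)\,p\,\frac{\mathrm dk}k.
\end{equation}
We have $\delta_\sph=\tau\delta_0$. Since $\omega\cdot S\omega$ has mean $0$ and mean square $\frac2{15}$,
\begin{equation}\label{eq:cost}
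\|\delta_0+\eps\delta_1\|_\cH^2=1+\tfrac{15}2\eps^2.
\end{equation}

\begin{lemma}\label{l:norm}
If $\Theta$ is smooth on the sphere and $h=h(\varrho)$, then
$\|h\,\Theta(\nu)\|\le C_\Theta(\|h\|_1+\|h'\|_1+\|h''\|_1)$.
\end{lemma}

\begin{proof}
Use a dyadic partition of unity in $\varrho$. After a dilation, each piece is supported in a fixed annulus. Its $C^1$ norm, and so by (B1) its norm in $\cB$, is controlled by the integral of $|h|+|h'|+|h''|$ over the corresponding dyadic range. Sum over the pieces.
\end{proof}

\begin{lemma}\label{l:u}
There is a smooth function $u$ on $(0,\infty)$ with the following properties.
\begin{enumerate}
\item $-C\beta\le u\le1+C\beta$, and $u=1+O(\beta)$ on $(0,2]$.
\item $\|u'\|_1\le C$; $\|u^{(j)}\|_\infty\le C\beta$ for $1\le j\le4$; and $\|u^{(j)}\|_1\le C\beta$ for $2\le j\le4$.
\item The fields $\hat\delta_0=u+\frac13u'$ and $\hat\delta_1=\Delta(\frac12u\,q\cdot Sq)=(u''+5u')\Upsilon$ satisfy $\|\hat\delta_i\|\le C$ and $\|\delta_i-\hat\delta_i\|\le C\beta$. The mean of $\hat\delta_0$ over $B_\varrho$ is $u(\varrho)$.
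\end{enumerate}
\end{lemma}

\begin{proof}
Fix a nonnegative $\phi\in C_c^\infty(0,\infty)$ with $\|\phi\|_1=1$, and let $\tilde p(k)=\int p(k/z)\phi(z)\dd z/z$. By \eqref{eq:p}, $\|p-\tilde p\|_1\le C\beta$. With $W_2(z)=15j_2(z)/z^2$ put
\[
u=\int W(k\varrho)\,\tilde p\,\frac{\mathrm dk}k,\qquad u_2=\int W_2(k\varrho)\,\tilde p\,\frac{\mathrm dk}k.
\]
Each has the form $\int\Psi(k\varrho)\,p\dd k/k$, where $\Psi$ is the average of the dilates of $W$ or $W_2$ against $\phi$. The averaging removes the oscillating tails, so $\Psi$ is an even Schwartz function with $\Psi(0)=1$. Writing $\Psi_j=(z\partial_z)^j\Psi$ and integrating by parts,
\[
u^{(j)}=\int\Psi_j(k\varrho)\,p\,\frac{\mathrm dk}k=-\int\Psi_{j-1}(k\varrho)\dd p(k),\qquad j\ge1.
\]
As $\|\Psi_j\|_1<\infty$ for $j\ge1$, this proves (b). The difference of the two kernels also has finite $\|\cdot\|_1$, so $\|(u_2-u)^{(j)}\|_1\le C\beta$ for $1\le j\le4$.

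Since $\|\Psi-1_{(0,1]}\|_1<\infty$, we have $u(\varrho)=\int_0^{1/\varrho}p\dd k/k+O(\beta)$. Now (a) follows from \eqref{eq:beta} and \eqref{eq:p}.

The functions $j_0(\varrho)$ and $j_2(\varrho)\Upsilon$ belong to $\cB$ by (B1). By dilation invariance $\|\delta_i\|\le C$, and replacing $p$ by $\tilde p$ in \eqref{eq:trial} changes $\delta_i$ by $O(\beta)$ in $\cB$. This replacement turns $\delta_0$ into $\hat\delta_0$. It turns $\delta_1$ into $\Delta(\frac12u_2\,q\cdot Sq)=(u_2''+5u_2')\Upsilon$, because $j_2(k\varrho)\Upsilon$ is an eigenfunction of $\Delta$ with eigenvalue $-k^2$. By Lemma \ref{l:norm} this differs from $\hat\delta_1$ by $O(\beta)$.
\end{proof}

Let $\lambda$ range over a small fixed compact neighbourhood of $\tau$. By Lemmas \ref{l:rad} and \ref{l:u}, $\lambda\hat\delta_0\in\cS$ with a uniform constant $M$. We call its solution $U_0$. Proposition \ref{p:wp}(a) gives
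\begin{equation}\label{eq:inS}
\lambda(\delta_0+\eps\delta_1)\in\cS\qquad\text{whenever }\beta+|\eps|\le c.
\end{equation}
In particular $\delta_\sph\in\cS$.

\subsection{The linearized solution}

From here to the end of the section we assume $\rho>1$. Put
\[
x=t\lambda u,\qquad w(x)=\frac{5\zeta-2\vt s}{3x},\qquad\xi=a(x)\big(s(x)Sq+x'w(x)\Upsilon q\big).
\]
The function $w$ is analytic and $w(0)=1$.

\begin{proposition}\label{p:lin}
Let $U_1$ be the derivative of the solution at $\lambda\hat\delta_0$ in the direction $\lambda\hat\delta_1$. Then $\|U_1+D\xi\|_\cX\le C\beta$.
\end{proposition}

\begin{proof}
The part of $\xi$ that is linear in $t$ is $xSq+x'\Upsilon q=\nabla(\frac12x\,q\cdot Sq)$. Its Jacobian is a symmetric element of $\cG$ with trace $t\lambda\hat\delta_1$, so it equals $t\lambda\cR\hat\delta_1$. Apart from $a(x)s(x)S$, every term of $D\xi$ contains a factor $x'$ or $x''$. So (B2) and Lemmas \ref{l:norm} and \ref{l:u} give $-D\xi+t\lambda\cR\hat\delta_1\in\cX$. By Proposition \ref{p:wp}(b) it remains to show that $E=D\cE(U_0)D\xi$ satisfies $\|E(t)\|\le C\beta t^2$.

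By \eqref{eq:E} and \eqref{eq:rad}, $E$ is a polynomial in $\nu$ whose coefficients are fixed analytic functions of $(x,x',x'')$. On such functions $\vt$ acts as the Euler operator; in particular it annihilates $x'/x$. We write $\equiv$ for equality modulo multiples of $x'^2$ and $x''$.

\underline{Step 1: the linearized velocity gradient.}
From \eqref{eq:rad},
\[
A_0^{-1}\equiv a^{-1}\big(\one+\tfrac13f_xx'\,\nu\otimes\nu\big),\qquad L_0\equiv-\tfrac13v\one-\tfrac13v_xx'\,\nu\otimes\nu.
\]
Since $D(\Upsilon q)=\Upsilon\one+\nu\otimes S\nu-2\Upsilon\nu\otimes\nu$, we have
\[
D\xi\equiv a\big(sS+x'(s_x-\tfrac13f_xs)\,S\nu\otimes\nu+x'w\,D(\Upsilon q)\big).
\]
Hence $Z:=(D\xi)A_0^{-1}$ satisfies
\[
Z\equiv sS+x's_x\,S\nu\otimes\nu+x'w\,D(\Upsilon q),\qquad
\tr Z\equiv x'\Upsilon(2s_x+3w)=5\,\frac{x'}x\,\Upsilon\zeta.
\]
The variations of $J^{-1}$ and $L$ in the direction $D\xi$ are $-J_0^{-1}\tr Z$ and
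\[
L_1=\vt Z+ZL_0-L_0Z\equiv\vt Z-\tfrac13v_xx's\,(S\nu\otimes\nu-\nu\otimes S\nu).
\]

\underline{Step 2: the antisymmetric component.}
The coefficient of $S\nu\otimes\nu$ in $L_1$, minus that of $\nu\otimes S\nu$, is
\[
\frac{x'}x\Big(\vt^2s-\tfrac23s\,\vt v-\vt(xw)\Big)=\frac53\,\frac{x'}x\Big(\vt^2s-\vt\zeta-\tfrac25s\,\vt v\Big).
\]
This vanishes by \eqref{eq:sys}, so $L_1\equiv L_1^T$. The variation of $F$ is $F_1=\vt L_1+L_0L_1+L_1L_0+\frac12L_1$, and therefore $F_1\equiv F_1^T$.

\underline{Step 3: the trace component.}
We have $\tr L_1=\vt\tr Z$ and
\[
\tr(L_0L_1)\equiv-\tfrac13v\,\vt\tr Z-\tfrac23v_xx'\,\Upsilon\,\vt s.
\]
It follows that
\[
\tr F_1-\tfrac32J_0^{-1}\tr Z\equiv\frac{x'}x\,\Upsilon\Big(5\cL\zeta-\tfrac43(\vt v)(\vt s)\Big),
\]
which also vanishes by \eqref{eq:sys}. Thus $E\equiv0$.

\underline{Step 4: the size of the remainder.}
The part of $E$ that is linear in $(x,x',x'')$ is $D\cE(0)V$, with $V=D^2(\frac12x\,q\cdot Sq)$. Since $V$ is symmetric and $\vt V=V$, this part is zero. So $E$ is a finite sum of terms $\Theta(\nu)\Psi(x,x',x'')h$, with $\Psi$ analytic and
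\[
h\in\{x'^2,\ xx'',\ x'x'',\ x''^2\}.
\]
Each such term, and each term in its first two derivatives, is $t^2$ times a bounded function times one of $u'^2,u'',u''',u^{(4)}$. These four functions have $\|\cdot\|_1\le C\beta$, by Lemma \ref{l:u}(b). Lemma \ref{l:norm} gives $\|E(t)\|\le C\beta t^2$.
\end{proof}

\subsection{The density in the cell}

By the Raychaudhuri equation, the linearized solution determines the density to second order.

\begin{proposition}\label{p:dens}
For $\lambda$ near $\tau$ and small $\beta$ and $\eps\ge0$,
\[
\log\rho_R\big(\lambda(\delta_0+\eps\delta_1)\big)=f(\lambda)+\eps^2G(\lambda)+O(\beta+\eps^3).
\]
\end{proposition}

\begin{proof}
Let $\delta=\lambda(\delta_0+\eps\delta_1)$. By Lemma \ref{l:u}(c) and Propositions \ref{p:wp}(a) and \ref{p:lin}, its solution is
\[
U=U_0-\eps D\xi+O\big(t(\beta+\eps^2)\big)\qquad\text{in }\cB,
\]
and the same estimate holds after applying $\vt$.

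Let $|q|\le2$. By Lemma \ref{l:u}, the quantities $x-\lambda t$, $x'$ and $x''$ are $O(\beta t)$, and $\delta(q)=\lambda+O(\beta)$. Therefore
\begin{equation}\label{eq:loc}
A=a(\lambda t)\big(\one-\eps s(\lambda t)S\big)+O\big(t(\beta+\eps^2)\big),
\end{equation}
again also after applying $\vt$. This gives $\Sigma=-\eps(\vt s)(\lambda t)S+O(t(\beta+\eps^2))$, and
\[
|\Sigma|^2=\eps^2(\vt s)(\lambda t)^2+O\big(t^2(\beta+\eps^3)\big).
\]
By \eqref{eq:f} and \eqref{eq:sys}, the function $\hat m=f(t\delta(q))+\eps^2G(\lambda t)$ solves \eqref{eq:ray} up to an error $O(t^2(\beta+\eps^3))$. The difference $m-\hat m$ and its $\vt$-derivative are $O(t^2)$. The difference solves a scalar equation of the type in Lemma \ref{l:lin}, with $\Pi=1$. Hence
\[
m(1,q)=f(\lambda)+\eps^2G(\lambda)+O(\beta+\eps^3)\qquad\text{for }|q|\le2.
\]
By \eqref{eq:loc}, $|Y(1,q)|>a(\tau)=R$ when $|q|=2$. So the preimage $\Omega$ of $B_R$, which is connected and contains $0$, lies in $B_2$. The claim follows from $|B_R|=\int_\Omega e^{-m(1,q)}\dd q$.
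\end{proof}

\section{Proofs of Theorem \ref{t:high}, Theorem \ref{t:small} and Proposition \ref{p:prob}}\label{s:neg}

\begin{proof}[Proof of Theorem \ref{t:high}]
We keep the normalization of Section \ref{s:lin}. By \eqref{eq:inS}, $\delta_\sph\in\cS$. Since $\rho>\rho_*$, Lemma \ref{l:shear} allows us to choose $\gamma$ with
\[
\tfrac{15}4<\gamma<G(\tau)/v(\tau).
\]
Put $\lambda_\eps=\tau(1-\gamma\eps^2)$. Proposition \ref{p:dens} gives
\[
\log\rho_R\big(\lambda_\eps(\delta_0+\eps\delta_1)\big)=\log\rho+\eps^2\big(G(\tau)-\gamma v(\tau)\big)+O(\beta+\eps^3).
\]
Fix also $\lambda_-<\tau$ in the admissible neighbourhood. Choose first $\eps>0$ and then $\beta_0$ small, both depending only on $\rho$. Then for $\beta\le\beta_0$ the density is larger than $\rho$ at $\lambda=\lambda_\eps$ and smaller than $\rho$ at $\lambda=\lambda_-$. As $2\gamma>\frac{15}2$, we may also assume that
\[
1-\kappa:=(1-\gamma\eps^2)^2\big(1+\tfrac{15}2\eps^2\big)<1.
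\]
By continuity there is $\lambda\in(\lambda_-,\lambda_\eps)$ with $\rho_R(\lambda(\delta_0+\eps\delta_1))=\rho$. By \eqref{eq:cost}, this field costs at most $(1-\kappa)\tau^2/2$.
\end{proof}

For the next proof we use the Stein--Tomas inequality $\|\int e^{i\omega\cdot q}g\dd\omega\|_{L^6(\R^3)}\le C\|g\|_{L^2(\mathrm d\omega)}$; see \cite{To75}. Applying it to $g$ and $\omega g$, and using (B1), we obtain
\begin{equation}\label{eq:emb}
\|\delta\|\le C\int\|g(k,\cdot)\|_{L^2}\dd\mu\le C\mu((0,\infty))^{1/2}\|\delta\|_\cH.
\end{equation}
So if $\mu$ is finite, all small elements of $\cH$ are single-stream.

\begin{proof}[Proof of Theorem \ref{t:small}]
Let $h=|\rho-1|$. Then $r=R_0+h^{3/4}+O(h)$. The zero $R_0$ is simple, so $\sigma(r)=|W(r)|\asymp h^{3/4}$ and $I_\sph(\rho)\asymp h^{1/2}$. In particular $\delta_\sph$ is small in $\cH$ and belongs to $\cS$. It remains to show that $I(\rho)\le Ch$.

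Fix $\delta\in\cH$. It is smooth, with bounded derivatives. Define $\psi$ by $D\psi=\cR\delta$ and $\psi(0)=0$, and put $\Sigma_1=\cR\delta-\frac13\delta\one$. For the datum $\eps\delta$ we have $\Sigma=-\eps t\Sigma_1+O(\eps^2t)$. So \eqref{eq:ray} and Lemma \ref{l:lin} give
\[
m(1,q)=f(\eps\delta(q))+\tfrac27\eps^2|\Sigma_1(q)|^2+O(\eps^3).
\]
Also $Y^{-1}(1,y)=y+\eps\psi(y)+O(\eps^2)$ on bounded sets. Averaging $e^m\circ Y^{-1}$ over $B_R$, we obtain the familiar second-order expansion
\[
\rho_R(\eps\delta)=1+\eps W(R)\delta(0)+\eps^2Q_R(\delta)+O(\eps^3),
\]
uniformly for $R$ near $R_0$. Here $Q_R(\delta)$ is the mean over $B_R$ of
\[
\tfrac{17}{21}\delta^2+\tfrac27|\Sigma_1|^2+\psi\cdot\nabla\delta.
\]
For the plane waves $\cos q_1$ and $\sin q_1$, this integrand equals $\cos2q_1$ and $\cos q_1-\cos2q_1$ respectively. The means over $B_{R_0}$ are $\pm W(2R_0)$. They are nonzero: the zeros of $W$ solve $\tan z=z$, and $\tan2R_0=2R_0/(1-R_0^2)\ne2R_0$. Letting $g$ concentrate at $\omega=\pm(1,0,0)$, we approximate these waves by elements of $\cH$, with locally uniform convergence of $\nabla\delta$ and $\cR\delta$. So $Q_{R_0}$ takes both signs on $\cH$.

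For each sign of $\rho-1$, fix $\delta$ such that $Q_{R_0}(\delta)$ has that sign. At $\eps=(2h/|Q_{R_0}(\delta)|)^{1/2}$ the linear term is $O(h^{5/4})$, so $\rho_R(\eps\delta)-1=2(\rho-1)+o(h)$. The value $\rho$ is therefore attained at a smaller $\eps$, at a cost of at most $Ch$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:prob}]
Take $\delta\in\cH\cap\cS$ with $\rho_R(\delta)=\rho$ and cost less than $c$. Apply to it the Fourier multiplier $\chi(\cdot/\Lambda)$, and then multiply by $\chi(q/\Lambda)$. Both operations are uniformly bounded on $\cB$ and tend to the identity on $C_c^\infty$. So the result $\delta_\Lambda$ tends to $\delta$ in $\cB$. For large $\Lambda$ it lies in the open set $\{\eta\in\cS:|\rho_R(\eta)-\rho|<h\}$.

The field $\delta^\Lambda$ is a centred Gaussian element of the separable space $\cB$. The Cameron--Martin norm of $\delta_\Lambda$ for its law is at most $\|\delta\|_\cH$. The Gaussian large deviation lower bound for open sets \cite[Section 3.4]{DS89} gives the claim.
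\end{proof}

\section{Proofs of Theorem \ref{t:mean} and Theorem \ref{t:void}}\label{s:pos}

\begin{proof}[Proof of Theorem \ref{t:mean}]
The function $I_\sph$ is $C^1$ near $1$, and both it and its derivative vanish at $1$. So the first assertion follows from \eqref{eq:emb}, and $\delta_\sph$ is admissible.

Let $\delta$ have $\rho_R(\delta)=\rho$ and cost at most $I_\sph(\rho)$. Write $\delta=\delta_\rad+\eta$, where $\delta_\rad$ is the average of $\delta$ over rotations. This decomposition is orthogonal in $\cH$. We claim that
\begin{equation}\label{eq:quad}
|\rho_R(\delta)-\rho_R(\delta_\rad)|\le C\|\eta\|_\cH^2.
\end{equation}
Let $Y$ and $Y_0$ be the maps at time $1$ for $\delta$ and $\delta_\rad$. Put $\xi=(Y-Y_0)\circ Y_0^{-1}$, so that $\xi(0)=0$ and $\|D\xi\|_\infty\le C\|\eta\|_\cH$. The set $\{y:|y+\xi(y)|<R\}$ is then star-shaped, with radius
\[
R(\nu)=R-\nu\cdot\xi(R\nu)+O(\|\eta\|_\cH^2)
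\]
in the direction $\nu$. With $\mathfrak m(z)=|Y_0^{-1}(B_z)|$ we have $|Y^{-1}(B_R)|=\int\mathfrak m(R(\nu))\dd\nu$.

The moment assumption gives $\|\delta_\rad\|_{C^1}\le C\|\delta\|_\cH$. By \eqref{eq:rad}, $\mathfrak m$ is therefore uniformly $C^2$ near $R$. By Proposition \ref{p:wp}(a), $\int\nu\cdot\xi(R\nu)\dd\nu$ is a bounded linear functional of $\eta$, up to an error $O(\|\eta\|_\cH^2)$. This functional is rotation invariant, and $\eta$ has rotational average zero, so the linear term vanishes. This proves \eqref{eq:quad}.

Since $\delta_\rad$ is radial, we conclude that, as $\rho\to1$,
\[
\tfrac12\|\delta\|_\cH^2\ge I_\sph(\rho_R(\delta_\rad))+\tfrac12\|\eta\|_\cH^2\ge I_\sph(\rho)+\big(\tfrac12-o(1)\big)\|\eta\|_\cH^2.
\]
Hence $\eta=0$, and then $\delta=\delta_\sph$.
\end{proof}

Theorem \ref{t:void} rests on an inequality that does not involve the spectrum.

\begin{lemma}\label{l:void}
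Let $\delta\in\cS$ have $\rho_R(\delta)=\rho<1$, and let $\Omega=\{q:|Y(1,q)|<R\}$. Then $\int_\Omega\delta^2\dd q\ge\tau^2|\Omega|$.
\end{lemma}

\begin{proof}
We first prove the comparison of \cite{BJ94}. Fix $q$ and $\lambda<-|\delta(q)|$, and put $d=m-f(\lambda t)$. Both $d$ and $\vt d$ are positive for small $t$. At a first zero of $\vt d$ we would have $d>0$, and \eqref{eq:ray} would give $\vt^2d=\frac32(e^m-e^{f(\lambda t)})+|\Sigma|^2>0$. This is impossible, so $d(1)>0$. Letting $\lambda\uparrow-|\delta(q)|$, we obtain
\[
J(1,q)\le\Xi(\delta(q)^2),\qquad\Xi(y):=e^{-f(-\sqrt y)}.
\]

Next we show that the increasing function $\Xi$ is concave. For $x<0$ put $b=-v$ and $z=1-e^f>0$. By \eqref{eq:f},
\[
\vt b=-\tfrac12b+\tfrac32z-\tfrac13b^2,\qquad\vt z=b(1-z).
\]
Near $0$ we have $b-z=\frac4{21}x^2+O(x^3)$, so $z<b<\frac32$ there. These inequalities persist as $|x|$ grows. Indeed, $\vt(b-z)=\frac23b^2>0$ where $b=z$, and $\vt b=-\frac32e^f<0$ where $b=\frac32$. The derivative of $\Xi$ at $x^2$ is $be^{-f}/(2x^2)$, and
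\[
\vt\log\frac{be^{-f}}{x^2}=-\frac52+\frac{3z}{2b}+\frac{2b}3<0.
\]
So $\Xi$ is concave. By Jensen's inequality,
\[
\Xi(\tau^2)=\frac1\rho=\frac1{|\Omega|}\int_\Omega J(1,q)\dd q\le\Xi\Big(\frac1{|\Omega|}\int_\Omega\delta^2\dd q\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:void}]
(a) For white noise, $\cH=L^2$ and $I_\sph(\rho)=\tau^2|B_r|/2$. Since $|\Omega|=|B_r|$, Lemma \ref{l:void} gives the lower bound.

Now let $\rho>\rho_v$, so that $|v|<1$ on $[\tau,0]$. Take a smooth radial $\delta$ with values in $[\tau,0]$, equal to $\tau$ on $B_r$ and to $0$ outside $B_{r+h}$. With $x=t\bar\delta$ we have $x'=3t(\delta-\bar\delta)\le3|x|$. Hence $f_x(x)x'\le3\max_{[\tau,0]}|v|<3$. By Lemma \ref{l:rad}, $\delta\in\cS$ and $\rho_R(\delta)=\rho$. Its cost tends to $I_\sph(\rho)$ as $h\downarrow0$.

(b) Normalize as in Section \ref{s:lin}. The upper bound holds because $\delta_\sph\in\cS$, by \eqref{eq:inS}. For the lower bound, split an admissible $\delta$ into its parts $\delta_<$ and $\delta_>$ with $k\le1$ and $k>1$. Since $|1_{(0,1]}-W^2|\le Ck(1+k)^{-2}$, \eqref{eq:beta} gives $\mu((0,1])=1+O(\beta)$. It also gives $\sup_{k>1}P(k)\le C\beta$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
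\[
\|\delta_<\|_\infty\le(1+C\beta)\|\delta\|_\cH,\qquad\|\delta_>\|_{L^2}\le C\sqrt\beta\,\|\delta\|_\cH.
\]
As $|\Omega|=|B_1|$, Lemma \ref{l:void} yields $|\tau|\le(1+C\sqrt\beta)\|\delta\|_\cH$.
\end{proof}

\appendix
\section{The effective slope for the main examples}\label{s:app}

Let $\cP$ be nondecreasing, with $\cP(0+)=0$. Since $W^2\ge\frac12$ on $[0,1]$, Fubini's theorem gives
\[
\beta\le2\,\Big(\int_0^{1/R}\cP(k)\,\frac{\mathrm dk}k\Big)^{-1}\int_0^\infty\frac{\cP(z/R)}{(1+z)^2}\dd z.
\]

For $\cP(k)=k^\alpha$ with $\alpha=n+3\in(0,\frac12]$, the two integrals are $R^{-\alpha}/\alpha$ and $R^{-\alpha}\pi\alpha/\sin(\pi\alpha)$. Hence $\beta\le\pi(n+3)$.

If $\cP(k)\asymp\log^2k$ at infinity, then for small $R$ the first integral is at least $c\log^3(1/R)$ and the second is at most $C\log^2(1/R)$. Hence $\beta\le C/\log(1/R)$.

\end{document}
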